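\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Error saturation of the Wang-Landau algorithm in the calculation of integrals and densities of states: proof, height of the plateau, and comparison with the $1/t$ algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The error of the original Wang-Landau algorithm is analyzed rigorously, for multidimensional integrals and for lattice models with local moves. The histogram is tested every $M$ trials with flatness criterion $p$, and the refinement parameter is halved after each successful test. For all $p$ and $M$, the estimated density of states is proved to converge, with probability one, to a wrong limit. With at least four bins, the mean saturation error, apart from the effect of the bin width, has the exact order $\min\{1-p,M^{-1/2}\}$ as this quantity tends to zero. When $(1-p)^2M\to\infty$ its limit law is obtained. It is Gaussian, and an infinitely long Wang-Landau simulation is as accurate as a $1/t$ simulation of $(8\ln2)M\approx5.55M$ trials. This number is independent of the model, up to a log-periodic factor that differs from one by less than $10^{-5}$.
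\end{abstract}

\maketitle

\section{INTRODUCTION}

The Wang-Landau (WL) algorithm \cite{WL} is a standard Monte Carlo method for the density of states. At each trial a refinement parameter $F$ is added to the estimated entropy of the occupied level, and $F$ is halved whenever the histogram of visits is found to be flat. With the values of an integrand in place of the energies, the same procedure computes integrals \cite{Li}.

Yan and de Pablo \cite{YdP} observed that the error of the method saturates. Belardinelli and Pereyra \cite{BP1,BP2} removed the saturation by letting $F$ decrease as the inverse of the Monte Carlo time. Belardinelli, Manzi and Pereyra \cite{BMP} compared the two algorithms numerically on integrals in one to six dimensions. They found that the error of the $1/t$ algorithm falls as $N^{-1/2}$ with the number $N$ of trials, until the bin width limits it. The WL error reaches a plateau even after the effect of the bin width is subtracted.

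The theory of this plateau is incomplete. The argument of Ref.~\cite{BP2} deduces that the estimate freezes from the facts that the stage lengths $T_k$ are finite and the parameters $F_k$ are summable. What is needed, however, is $\sum_kF_kT_k<\infty$, and the $T_k$ are unbounded. One must also exclude that the flatness test steers the estimate to the exact value. Zhou and Bhatt \cite{ZB} derived the $\sqrt F$ size of the fluctuations, and Morozov and Lin \cite{ML} analyzed a two-level system. Linearized models with prescribed schedules were studied in Refs.~\cite{BPDL,Zhang}, and the first of these explains saturation through a Langevin equation. Reference \cite{BFS} points out that a finite flatness tolerance limits the accuracy. Reference \cite{SMJ} observes that at late times every test succeeds if the tests are far enough apart.

The rigorous literature addresses other questions. Convergence is known for deterministic nonsummable schedules \cite{LLC,Fort}, and Fort et al.\ \cite{Fort} proved a central limit theorem for them. Atchad\'e and Liu \cite{AL} proved convergence of a flat-histogram variant with nonsummable $F_k$. Jacob and Ryder \cite{JR} gave conditions under which a stage ends in finite time. We know of no proof of saturation for the algorithm with halving, and of no determination of the height of the plateau.

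Both are given here, for the full nonlinear dynamics with its random stage lengths. Section II defines the algorithms and the errors. Section III states and proves three theorems, on non-convergence, on the order of the plateau, and on its limit law. Section IV contains the conclusions.

\section{THE ALGORITHMS AND THE NUMERICAL INTEGRATION}

Let $\mu$ be the normalized volume on a domain $\Omega$, and let $I=\int y\,d\mu$. Cutting the range of $y$ into intervals of width $dy$ divides $\Omega$ into bins $\Omega_1,\dots,\Omega_L$, $L\ge2$. They have weights $g_i=\mu(\Omega_i)>0$ and representative values $y_i$, not all equal. The best value that a binned method can return is
\[
I_{dy}=\sum_ig_iy_i .
\]
For a lattice model, $\mu$ is uniform on the configurations, $g$ is the normalized density of states, and $y$ is any nonconstant function of the energy.

Let $i(x)$ be the bin of $x$. Moves are proposed by a kernel $Q$ that is reversible with respect to $\mu$. It is assumed throughout that, for some $m\ge1$ and $\kappa>0$,
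\begin{equation}
Q^m(x,\cdot)\ge\kappa\mu,\qquad Q(x,\Omega_{i(x)})\ge\kappa\qquad\text{for all }x. \label{ass}
\end{equation}
The independent proposals $Q(x,\cdot)=\mu$ of Ref.~\cite{BMP} satisfy (\ref{ass}) in every dimension. So does the move that gives a random spin of a finite Ising or Potts model a uniformly random value.

The WL algorithm has parameters $p\in(0,1)$ and $M\in\{1,2,\dots\}$, and consists of these steps.

i) Start at any point $X_0$, with $S_i=0$ for all $i$, $F=1$ and an empty histogram.

ii) From the current point $x$ propose $x'$ according to $Q$. Accept it with probability $\min\{1,e^{S_{i(x)}-S_{i(x')}}\}$.

iii) For the bin now occupied, add $F$ to $S_i$ and one to the histogram.

iv) After every $M$ trials, test whether the histogram is \emph{flat}, meaning that each entry is at least $p$ times the mean entry. If it is, halve $F$ and empty the histogram. Return to ii).

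Stage $k\ge0$ uses $F_k=2^{-k}$, begins after $N_k$ trials and lasts $T_k$ trials. The $1/t$ algorithm abandons step iv) after an initial phase and uses $F=L/N$ at trial $N$. Statements about it below hold from any state at which this rule takes over. In both algorithms the estimates are
\[
\hat g_i(N)=\frac{e^{S_i}}{\sum_je^{S_j}},\qquad I(N)=\sum_i\hat g_i(N)y_i .
\]

Let $\mathcal E=\{z\in\mathbb R^L:\sum_iz_i=0\}$, with the Euclidean norm. The error vector $\theta_N$ is the orthogonal projection of $(S_i-\ln g_i)_i$ on $\mathcal E$, and $\Theta_k=\theta_{N_k}$. Since $\hat g_i\propto g_ie^{\theta_i}$,
\begin{equation}
I(N)-I_{dy}=\varphi\cdot\theta_N+O(|\theta_N|^2),\qquad \varphi_i=g_i(y_i-I_{dy}), \label{delta}
\end{equation}
where $0\neq\varphi\in\mathcal E$. A trial adds $F\xi(X_N)$ to $\theta$, where $\xi_j(x)=1_{\{i(x)=j\}}-1/L$. Let $\Sigma$ be the asymptotic covariance of $n^{-1/2}\sum_{r\le n}\xi(X_r)$ for the Metropolis chain with $S$ fixed at $\ln g$. Finally, put
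\[
\sigma^2=L^2\varphi^{T}\Sigma\varphi,\qquad \ep=1-p,\qquad \delta=\min\{\ep,M^{-1/2}\}.
\]
It is shown below that $\sigma^2>0$. Unless stated otherwise, positive constants $c,C$ depend only on $Q$, the bins and the $y_i$. They do not depend on $p$, $M$, $F$ or the starting point.

\section{ANALYSIS OF THE CONVERGENCE AND COMPARISON OF THE ALGORITHMS}

\begin{theorem}[Non-convergence]\label{t1}
For all $p$ and $M$ the following holds with probability one. Every WL stage ends, $\sum_kF_kT_k<\infty$, and $\hat g(N)$ has a limit $\hat g(\infty)$ with
\[
0<\max_i\left|\frac{\hat g_i(\infty)}{g_i}-1\right|\le\frac{L(1-p)}{p}.
\]
\end{theorem}

\begin{theorem}[Height of the plateau]\label{t2}
For all $p$ and $M$, $\E|\hat g(\infty)-g|\le C\delta$. If $L\ge4$, there is $\delta_0>0$ such that, whenever $\delta\le\delta_0$, one also has $\E|\hat g(\infty)-g|\ge c\delta$ and, for every real $a$,
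\begin{equation}
c\,(\delta+|I_{dy}-a|)\le\E|I(\infty)-a|\le C\,(\delta+|I_{dy}-a|). \label{plateau}
\end{equation}
\end{theorem}

The choices $a=I$ and $a=I_{dy}$ in (\ref{plateau}) give, after division by $|a|$, the plateaus of the two fractional accuracies measured in Ref.~\cite{BMP}.

\begin{theorem}[Limit law]\label{t3}
Let $\Phi(x)=\frac14\sum_{l\in\mathbb Z}2^lx\exp(-2^{l+1}x)$ and $N_{\rm eff}=M/\Phi(M/L)$. As $\ep^2M\to\infty$, the WL limit satisfies
\begin{equation}
\sqrt{N_{\rm eff}}\;\theta_\infty\Rightarrow\mathcal N(0,L^2\Sigma),\qquad
\sqrt{N_{\rm eff}}\,\bigl(I(\infty)-I_{dy}\bigr)\Rightarrow\mathcal N(0,\sigma^2). \label{law}
\end{equation}
Moreover $|(8\ln2)\Phi(x)-1|<10^{-5}$ for all $x>0$.
\end{theorem}

This is to be compared with the law of the $1/t$ algorithm as $N\to\infty$,
\begin{equation}
\sqrt N\,\theta_N\Rightarrow\mathcal N(0,L^2\Sigma),\qquad
\sqrt N\,\bigl(I(N)-I_{dy}\bigr)\Rightarrow\mathcal N(0,\sigma^2). \label{clt}
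\end{equation}
Equation (\ref{clt}) is essentially the theorem of Ref.~\cite{Fort}. A short proof is included because that work uses a linearized update and stronger assumptions on $Q$.

The proofs use the Poisson equation method of stochastic approximation \cite{BMPr,Fort} and the martingale limit theorems \cite{HH}. They also use the Robbins--Siegmund theorem \cite{RS}: if $A_k,B_k\ge0$ are adapted, the constants $a_k\ge0$ are summable, and $\E[A_{k+1}\mid\text{past}]\le(1+a_k)A_k+a_k-B_k$, then almost surely $A_k$ converges and $\sum B_k<\infty$.

\subsection{Dynamics at a constant refinement parameter}

A \emph{run} is the process of steps ii) and iii) with constant $F\le1$, started at any $(\theta_0,X_0)$ and never stopped. A stage is a run observed up to its first successful test $T$. The centered histogram of a run is
\[
H_n=\sum_{r\le n}\xi(X_r)=(\theta_n-\theta_0)/F .
\]
Put $D(z)=L\max_iz_i$. On $\mathcal E$ this function is $L$-Lipschitz and $|z|\le D(z)\le L|z|$. The histogram is flat at time $n$ exactly when $D(-H_n)\le\ep n$. Hence
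\begin{equation}
|H_n|\le\ep n/L\ \Longrightarrow\ \text{flat at }n\ \Longrightarrow\ |H_n|\le\ep n. \label{flat}
\end{equation}

Let $P_\theta$ be the kernel of step ii) at fixed $\theta$. It is reversible for a law $\nu_\theta$ whose bin probabilities are $\pi_i(\theta)=e^{-\theta_i}/\sum_je^{-\theta_j}$. The mean of $\xi$ under $\nu_\theta$ is $h(\theta)$, with $h_i=\pi_i-1/L$. On $\mathcal E$, $-h$ is the gradient of $\ln\sum_je^{-\theta_j}$, whose Hessian is positive definite and of norm at most one. Therefore
\[
|h(\theta)|\le|\theta|,\qquad h(\theta)=-\theta/L+O(|\theta|^2),\qquad \theta\cdot h(\theta)\le0,
\]
and $\theta\cdot h(\theta)\le-c|\theta|^2$ on each bounded set.

The kernel $P_\theta$ is Lipschitz in $\theta$ in total variation, and on bounded sets $P_\theta^m\ge c\mu$. Thus $u_\theta=\sum_{r\ge0}(P_\theta^r\xi-h(\theta))$ and $v_\theta=P_\theta u_\theta$ are bounded on bounded sets of $\theta$. By the resolvent identity for $(1-P_\theta+\nu_\theta)^{-1}$, they are also Lipschitz there. They satisfy $u_\theta-v_\theta=\xi-h(\theta)$. Write $\bar v_n=v_{\theta_n}(X_n)$ and $\zeta_n=u_{\theta_{n-1}}(X_n)-\bar v_{n-1}$. While $\theta$ remains in a bounded set, the $\zeta_n$ are bounded martingale differences and
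\begin{equation}
H_n=\sum_{r\le n}h(\theta_{r-1})+\sum_{r\le n}\zeta_r+\bar v_0-\bar v_n+O(Fn). \label{dec}
\end{equation}
The conditional covariance of $\zeta_r$ is $\mathcal C_{\theta_{r-1}}(X_{r-1})$, where $\mathcal C_\theta=P_\theta(u_\theta u_\theta^T)-v_\theta v_\theta^T$, and $\Sigma=\nu_0(\mathcal C_0)$. The same decomposition, applied to $\mathcal C_0$ in place of $\xi$, gives
\begin{equation}
\sum_{r\le n}\mathcal C_{\theta_{r-1}}(X_{r-1})=n\Sigma+\mathcal M_n+O\Bigl(1+Fn+\sum_{r<n}|\theta_r|\Bigr), \label{qv}
\end{equation}
where $\mathcal M$ is a centered martingale with bounded increments. For a varying parameter both formulas hold with $Fn$ replaced by the sum of the parameters used.

The matrix $\Sigma$ is positive definite on $\mathcal E$. Indeed, for $0\ne a\in\mathcal E$ the function $u=a\cdot u_0$ is nonzero and centered in $L^2(\nu_0)$, and $a^T\Sigma a=\|u\|^2-\|P_0u\|^2$. This is positive because $P_0$ is self-adjoint and $P_0^m\ge c\nu_0$.

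The first lemma controls large errors, for which (\ref{dec}) is not uniform.

\begin{lemma}\label{l1}
There are an integer $K$ and a number $R\ge L$ such that every run with $D(\theta_0)\ge R$ satisfies $\E D(\theta_K)\le D(\theta_0)-F$.
\end{lemma}

\begin{proof}
Call $d_i=\max_j\theta_j-\theta_i$ the depth of bin $i$, so that $D=\sum_id_i$. A depth changes by at most one per trial. A move from bin $i$ to bin $j$ is accepted with probability $\min\{1,(g_i/g_j)e^{d_j-d_i}\}$. Call a trial a record if it increases $\max_i(S_i-\ln g_i)$. Then
\begin{equation}
D(\theta_n)-D(\theta_0)\le F\,(L\times\text{number of records}-n). \label{rec}
\end{equation}

For each $\ell$ there is $d(\ell)$ such that a walker at depth $d\ge d(\ell)$ makes no record in the next $\ell$ trials with probability at least $1/2$. To see this, note that the depths between $0$ and $d$ leave a gap of width at least $d/L$. With $g_*=\min_ig_i$, each of the $\ell$ trials crosses the gap with probability at most $e^{\ell-d/L}/g_*$. For large $d$, a record requires such a crossing.

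Put $A=4L(m+1)$ and $a_{-1}=0$. For $j=0,\dots,m$ define successively
\[
q_j=\frac{\kappa g_*}{m+1}\bigl(g_*e^{-a_{j-1}-m}\bigr)^m,\qquad
\ell_j=\lceil2A/q_j\rceil,\qquad a_j=a_{j-1}+d(\ell_j)+m .
\]
Let $K=\max_j\ell_j$. Suppose that some bin has depth at least $a_m$. A $Q$-path $x_0,\dots,x_m$ ends in that bin with probability at least $\kappa g_*$. Hence there is an index $j$ which, with probability at least $\kappa g_*/(m+1)$, is the first for which the initial depth of $x_j$ is at least $a_j$. On such a path each of the first $j$ moves is accepted with probability at least $g_*e^{-a_{j-1}-m}$. So, with probability at least $q_j/2$, trials $j+1,\dots,j+\ell_j$ contain no record.

Divide time into cycles. A cycle ends at the first record after its first $m$ trials, or after $K$ trials if that is sooner. It contains at most $m+1$ records. If $R=L(a_m+K)$, every cycle begun before time $K$ starts with a bin of depth at least $a_m$, and so has conditional mean length at least $A$. These cycles have total length at most $2K$, so their mean number is at most $2K/A$. The mean number of records up to time $K$ is then at most $K/(2L)$, and (\ref{rec}) finishes the proof.
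\end{proof}

\begin{lemma}\label{l2}
There is a function $V(\theta)\ge c|\theta|^2$, equal to $|\theta|^2$ for $|\theta|\le1$, such that $\ln(1+\sqrt V)$ is Lipschitz and lies between $c|\theta|$ and $C|\theta|$. For each $F$ there is a function $W(\theta,x)\ge V(\theta)/2$ with $|\sqrt W-\sqrt V|\le CF$. Writing $V_n,W_n$ for their values along a run, one has
\begin{align}
\E W_K&\le W_0-cFV_0+CF^2, \label{drift}\\
\E V_n&\le Ce^{-cFn}V_0+CF, \label{mom}\\
\Pb\Bigl(\max_{n\le r\le n+1/F}|\theta_r|\ge s\Bigr)&\le C(V_0+F)/s^2, \label{max}\\
\Pb(T>n)&\le C(V_0+F)/(\ep Fn)^2\qquad(n=M,2M,\dots). \label{tail}
\end{align}
\end{lemma}

\begin{proof}
Let $G(s)=\cosh(\lambda(s-R)_+)-1$ with $\lambda\le1$. Then $G'\ge\lambda G$ and $G''\le\lambda^2(1+G)$. In $K$ trials $D$ changes by at most $LKF$. By Lemma \ref{l1} and Taylor's formula, the mean change of $G(D)$ is at most $-FG'+C\lambda^2F^2(1+G)$. For a small fixed $\lambda$ this is at most $-cFG+CF^2$.

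Let $\psi$ be a smooth nondecreasing function of $|\theta|$, equal to $|\theta|^2$ for $|\theta|\le R+2$ and constant for $|\theta|\ge R+3$. Put
\[
V=\psi+G\circ D,\qquad W=V+F\,\nabla\psi(\theta)\cdot v_\theta(x)+C_1F^2 .
\]
The middle term is $O(F\min\{|\theta|,1\})$, so the stated comparisons hold for large $C_1$.

Since $\nabla\psi$ has compact support, the one-step form of (\ref{dec}) shows that $\psi+F\nabla\psi\cdot v$ has mean change $FK\,\nabla\psi(\theta_0)\cdot h(\theta_0)+O(F^2)$ in $K$ trials. The first term is never positive, and it is at most $-cF\psi$ when $|\theta_0|\le R+2$. When $|\theta_0|>R+2$ one has $G\circ D\ge cV$. This proves (\ref{drift}).

It follows that $\E W_K\le(1-cF)W_0+CF^2$. Also, $V+F^2$ changes by at most a constant factor in $K$ trials. Iteration gives (\ref{mom}). Along multiples of $K$ up to a horizon $n'$, the process $W_r+CF^2(n'-r)$ is a nonnegative supermartingale, and its maximal inequality gives (\ref{max}). Finally, $T>n$ implies $|\theta_n-\theta_0|>\ep Fn/L$, so (\ref{tail}) follows from (\ref{mom}).
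\end{proof}

The next lemma is a rigorous form of the Langevin description in Ref.~\cite{BPDL}.

\begin{lemma}\label{l3}
Consider a sequence of runs and scales $\eta\to0$, with arbitrary $X_0$, $\theta_0/\eta\to z_0$ and $F/\eta^2\to f>0$. Then $\theta_{\lfloor s/\eta^2\rfloor}/\eta$ converges in law, uniformly on bounded intervals of $s$, to the solution of
\[
dz=-(f/L)z\,ds+f\,d\mathcal B,\qquad z(0)=z_0,
\]
where $\mathcal B$ is a Brownian motion on $\mathcal E$ with covariance $\Sigma$.
\end{lemma}

\begin{proof}
By (\ref{max}), the supremum of $|\theta|/\eta$ on such an interval is bounded in probability. By (\ref{qv}) and the martingale invariance principle, $\eta\sum_{r\le s/\eta^2}\zeta_r$ converges to $\mathcal B$. Multiplying (\ref{dec}) by $F/\eta$ and using $h=-\theta/L+O(|\theta|^2)$ gives the integral form of the equation, with an error that tends to zero in probability. The solution of this linear equation depends continuously on its forcing term.
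\end{proof}

\subsection{Non-convergence of the WL algorithm}

Once the error is small compared with $\ep$ and $F$ is small enough, the estimate is likely to freeze.

\begin{lemma}\label{l4}
Put $c_0=1/(40L)$. Let $n_0$ be a positive multiple of $M$, and suppose that $F_kn_0\le c_0$ and $|\Theta_k|\le c_0\ep$. Conditionally on the past at time $N_k$, there is an event $\mathcal G$ with
\[
\Pb(\mathcal G)\ge1-\frac{C}{\ep^2n_0},\qquad
\E\Bigl[1_{\mathcal G}\sup_{N\ge N_k}|\theta_N-\Theta_k|\Bigr]\le CF_k\bigl(n_0|\Theta_k|+\sqrt{n_0}\bigr).
\]
\end{lemma}

\begin{proof}
Put $n_j=\lceil(3/2)^j\rceil n_0$, so that $\sum_{j\ge0}F_{k+j}n_j\le8F_kn_0\le8c_0$. Consider the first $\min\{n_j,T_{k+j}\}$ trials of stage $k+j$. Let $H_j^*$ and $U_j$ be the maxima of $|H_n|$ and of $1+|\sum_{r\le n}\zeta_r|$ over these trials. Set $U_j=0$ instead if $|\Theta_{k+j}|>1$. Doob's inequality gives $\E U_j^2\le Cn_j$. If $|\Theta_{k+j}|\le1$, then (\ref{dec}) gives $H_j^*\le n_j(|\Theta_{k+j}|+F_{k+j}H_j^*)+CU_j$, whence
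\begin{equation}
H_j^*\le2n_j|\Theta_{k+j}|+C_2U_j. \label{Hstar}
\end{equation}
Let $\mathcal G$ be the event that $C_2U_j\le c_0\ep n_j$ for all $j$. Chebyshev's inequality gives the bound on its probability.

On $\mathcal G$ one has $|\Theta_{k+j}|\le2c_0\ep$ for all $j$, by induction. Indeed, this bound gives $H_j^*\le5c_0\ep n_j<\ep n_j/L$, so $T_{k+j}\le n_j$ by (\ref{flat}). The displacement accumulated up to the end of that stage is then at most $40c_0^2\ep\le c_0\ep$.

Let $\Delta$ be the supremum in the statement. Summing (\ref{Hstar}) gives, on $\mathcal G$,
\[
\Delta\le16F_kn_0(|\Theta_k|+\Delta)+C_2\sum_jF_{k+j}U_j .
\]
Since $16c_0<1/2$, the term in $\Delta$ can be absorbed on the left. Taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
In this proof constants may depend on $p$ and $M$. Every stage ends, by (\ref{tail}).

\emph{The exact value is not the limit.} Let $\mathcal Z$ be the event $\Theta_k\to0$. Apply Lemma \ref{l4} with a large fixed $n_0$, together with Markov's inequality. This gives a constant $A$ such that, for large $k$ and $|\Theta_k|\le c_0\ep$, the error stays forever within $AF_k$ of $\Theta_k$ with conditional probability at least $1/2$. Thus
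\[
\Pb(\mathcal Z\mid\text{past at }N_k)\le1/2\qquad\text{if }2AF_k\le|\Theta_k|\le c_0\ep .
\]
By L\'evy's zero-one law, the left side tends to one almost surely on $\mathcal Z$. So on $\mathcal Z$ one has $|\Theta_k|<2AF_k$ for all large $k$. The final histograms $(\Theta_{k+1}-\Theta_k)/F_k$ of those stages then have norm at most $3A$.

On the other hand, a stage spends its first $n$ trials in a single bin with conditional probability at least $\kappa^n$, and then $T_k>n$. Hence $\limsup T_k=\infty$ almost surely. If $T_k>M$, the test at time $T_k-M$ failed, so the final histogram has norm at least $\ep(T_k-M)/L-M$. The final histograms are therefore unbounded, and $\Pb(\mathcal Z)=0$.

\emph{A limit exists.} Summing (\ref{tail}) gives $\E T\le M+C(V_0+F)^{1/2}/(\ep F)$, so $F^2\E T\le CF(1+V_0)$. Apply optional stopping to (\ref{drift}) along the run that continues stage $k$, at the first multiple of $K$ not smaller than $T_k$. Rounding the time and exchanging $W$ with $V$ cost $O(F(1+V))$. With $Z_k=F_k\sum_{0\le jK<T_k}V(\theta_{N_k+jK})$, the result is
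\[
\E[V(\Theta_{k+1})+cZ_k\mid\text{past at }N_k]\le(1+CF_k)V(\Theta_k)+CF_k .
\]
By the Robbins--Siegmund theorem, $V(\Theta_k)$ converges and the conditional means of the $Z_k\ge0$ are summable. Hence $\sum Z_k<\infty$ almost surely.

The limit of $V(\Theta_k)$ is positive because $\Pb(\mathcal Z)=0$. So $|\Theta_k|\ge2a$ for all large $k$, with some random $a>0$. As $\theta$ moves by at most $F_k$ per trial, $Z_k\ge ca^2\min\{F_kT_k,a\}$. Therefore $\sum F_kT_k<\infty$, and $\theta_N\to\theta_\infty\ne0$.

\emph{The upper bound.} By (\ref{dec}) and the martingale strong law, the fraction of all trials spent in bin $i$ tends to $\pi_i(\theta_\infty)$. At each time $N_k$, $k\ge1$, this fraction is at least $p/L$, because a sum of flat histograms is flat. So $\pi_i(\theta_\infty)\ge p/L$ for all $i$, and the ratio of any two of these probabilities is at most $1+L\ep/p$. The numbers $\hat g_i(\infty)/g_i$ are proportional to $1/\pi_i(\theta_\infty)$, and their $g$-weighted mean is one. The bound follows.
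\end{proof}

\subsection{Long test intervals and the $1/t$ algorithm}

Let $\Theta_k^\circ$ be the error after $k$ stages of the \emph{clocked} process, which halves $F$ every $M$ trials without a test. It can be taken to coincide with WL until a test first fails. By (\ref{mom}), $w_k=\E V(\Theta_k^\circ)$ satisfies
\[
w_{k+1}\le Ce^{-cF_kM}w_k+CF_k .
\]
The coefficient of $w_k$ is at most $1/4$ while $F_kM$ exceeds a large constant, so induction gives $w_k\le CF_k$ in that range. For fixed $a>0$, only a bounded number of further stages have $F_kM\ge a$. Using also (\ref{tail}), one obtains, whenever $F_kM\ge a$,
\begin{equation}
w_k\le C_aF_k,\qquad
\Pb(T_j\ne M\text{ for some }j<k)\le\sum_{j<k}\frac{C_a}{\ep^2F_jM^2}\le\frac{C_a'}{\ep^2M}. \label{clock}
\end{equation}

\begin{proof}[Proof of the upper bounds in Theorem \ref{t2}]
Theorem \ref{t1} and the trivial bound $|\hat g-g|\le2$ give $|\hat g(\infty)-g|\le C\ep$. This suffices if $\ep^2M\le1$.

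Otherwise, take the first $k$ with $F_kM\le c_0$ and use Lemma \ref{l4} with $n_0=M$. By (\ref{clock}), outside an event of probability at most $C/(\ep^2M)$, one has $\Theta_k=\Theta_k^\circ$, $|\Theta_k|\le c_0\ep$, and $\mathcal G$ occurs. Since $|\hat g-g|\le C|\theta|$,
\[
\E|\hat g(\infty)-g|\le C\bigl(\sqrt{w_k}+F_k\sqrt M\bigr)+\frac{C\ep}{\ep^2M}\le CM^{-1/2}.
\]
The upper bound in (\ref{plateau}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
It is enough to find, in any sequence with $\ep^2M\to\infty$, a subsequence along which (\ref{law}) holds. Put $k_M=\lfloor\log_2M\rfloor$. We may assume that $F_{k_M}M/L\to\alpha_0$, and we write $\alpha_j=2^{-j}\alpha_0$. By (\ref{clock}) we may also assume that the vectors $\sqrt M\,\Theta_{k_M+j}$, $j\in\mathbb Z$, converge jointly in law to vectors $z_j$. Their clocked versions have the same limit, and $\E|z_j|^2\le C\alpha_j$ for $j\le0$.

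Apply Lemma \ref{l3} with $\eta=M^{-1/2}$ and $f=L\alpha_j$. It shows that $z_{j+1}$ is $e^{-\alpha_j}z_j$ plus an independent centered Gaussian vector with covariance $\frac12\alpha_j(1-e^{-2\alpha_j})L^2\Sigma$. Iterate this relation from an index $l\to-\infty$. The contribution of the initial value vanishes, because $\alpha_le^{-2\alpha_l}\to0$. Since $\sum_{l<i<j}\alpha_i=\alpha_l-2\alpha_j$, the vector $z_j$ is centered Gaussian with covariance
\[
e^{4\alpha_j}\sum_{l<j}\frac{\alpha_l}{2}\bigl(e^{-2\alpha_l}-e^{-4\alpha_l}\bigr)\,L^2\Sigma .
\]
Now $\frac12\alpha_le^{-4\alpha_l}=\frac14\alpha_{l-1}e^{-2\alpha_{l-1}}$. So, as $j\to\infty$, the scalar factor tends to $\frac14\sum_l\alpha_le^{-2\alpha_l}=\Phi(\alpha_0)$. This is the limit of $\Phi(M/L)$, because $\Phi$ is continuous and $\Phi(2x)=\Phi(x)$.

For large fixed $j$, apply Lemma \ref{l4} at stage $k=k_M+j$ with $n_0=M$. Its hypotheses and the event $\mathcal G$ hold with probability tending to one, since $\ep\sqrt M\to\infty$. The conditional mean of $1_{\mathcal G}\sqrt M\,|\theta_\infty-\Theta_k|$ is at most $C\alpha_j(1+\sqrt M\,|\Theta_k|)$. The laws of the $z_j$, $j\ge0$, are tight. Hence this remainder tends to zero in probability when first $M\to\infty$ and then $j\to\infty$. This proves the first limit in (\ref{law}), and (\ref{delta}) gives the second.

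The Poisson summation formula in the variable $\log_2x$ gives
\[
\Phi(x)=\frac1{8\ln2}\sum_{r\in\mathbb Z}\Gamma(1+\chi_r)(2x)^{-\chi_r},\qquad \chi_r=\frac{2\pi ir}{\ln2}.
\]
From $|\Gamma(1+is)|^2=\pi s/\sinh\pi s$, the terms $r=\pm1$ have modulus below $4.95\times10^{-6}$. The moduli of the terms with $|r|\ge2$ sum to less than $10^{-10}$.
\end{proof}

\begin{proof}[Proof of (\ref{clt})]
In the $K$ trials after time $N$ the parameter varies by $O(N^{-2})$. The walk can therefore be coupled to a run with $F=L/N$ so that their paths agree except with probability $O(N^{-2})$. Thus (\ref{drift}) holds for this block, with $W$ evaluated at the current parameter and an extra error $CN^{-2}(1+W)$. The Robbins--Siegmund theorem gives $\theta_N\to0$ almost surely.

Next, $N\theta_N-(N-1)\theta_{N-1}=\theta_{N-1}+L\xi(X_N)$ and $\theta+Lh(\theta)=O(|\theta|^2)$. Summing and using (\ref{dec}) gives, almost surely,
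\[
N\theta_N=L\sum_{n\le N}\zeta_n+O\Bigl(\ln N+\sum_{n<N}|\theta_n|^2\Bigr).
\]
The martingale is almost surely $O(N^{3/5})$. With $A_N=\max_{n\le N}n^{2/5}|\theta_n|$ it follows that $N^{2/5}|\theta_N|\le O(1)+o(1)A_N$, so $A_N$ is bounded. The remainder is then $O(N^{1/5})$. The martingale central limit theorem, (\ref{qv}) and (\ref{delta}) complete the proof.
\end{proof}

For independent proposals $\sigma^2$ is explicit. At $\theta=0$ the bins form a Markov chain whose matrix $P$ has off-diagonal entries $\min\{g_i,g_j\}$. Hence $\sigma^2=L\,\varphi^T(1+P)(1-P)^{-1}\varphi$, with the inverse taken on $\mathcal E$. For bins of equal weight this is $\sum_ig_i(y_i-I_{dy})^2$, the variance of simple sampling for the binned integrand.

\subsection{Strict flatness criteria}

It remains to prove the lower bound when $\ep^2M$ is bounded. The difficulty is that a stage can end very early, when $H_n$ returns to the origin by chance. If this happened in all stages with $F\approx\ep^2$, a later long stage could make the error much smaller than $\ep$. For $L\ge4$ the histogram moves in at least three dimensions, and transience prevents this with positive probability. The proof uses a test function of Lamperti's type \cite{Lamperti}, with a time-dependent weight.

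\begin{lemma}\label{l5}
Let $L\ge4$. There is $c_1>0$ such that for every $\Lambda\ge1$ there is $\gamma=\gamma(\Lambda)\in(0,1)$ with the following property. If $F\le\ep^2$, $\ep\le b\le\gamma$, $|\theta_0|\le b$ and $n_1\le\min\{\Lambda b^{-2},\gamma\ep^{-2}\}$, then a run satisfies
\[
\Pb\bigl(|H_n|>2\ep n\text{ for all }1\le n\le n_1\bigr)\ge c_1 .
\]
\end{lemma}

\begin{proof}
Let $J$ be a large integer. The constants $C$ below do not depend on $J$ or $\Lambda$, and $\gamma\le1/J$ is chosen last. With probability at least $\kappa^J$ the first $J$ trials stay in one bin, so that $|H_n|\ge n/2>2\ep n$ for $1\le n\le J$. Condition on this event.

To reach $|\theta_n|>2b$ the run needs $F|H_n|>b$. By (\ref{dec}), stopped at that time, and Doob's inequality, the probability that this happens by time $n_1$ is at most
\begin{equation}
C(F/b)(J+bn_1+\sqrt{n_1})\le C(\gamma J+\sqrt\gamma). \label{exit}
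\end{equation}

Put $Y_n=H_n+\bar v_n$, $\rho(z)=(z^T\Sigma^{-1}z)^{1/2}$ and $\phi=\rho^{-1/2}$. Since $\dim\mathcal E=L-1$,
\[
\operatorname{tr}(\Sigma\nabla^2\phi)=\tfrac14(7-2L)\rho^{-5/2}\le-\tfrac14\rho^{-5/2}.
\]
Consider a block of $\ell$ trials that starts with $|\theta|\le2b$. By (\ref{dec}) and (\ref{qv}), the increment of $Y$ has size $O(\ell)$, mean $O(\ell b)$ and second moment matrix $\ell\Sigma+O(1+\ell^2b)$. When $\rho=\rho(Y)$ is large compared with $\ell$, the mean change of $\phi(Y)$ is therefore at most
\[
C\ell b\rho^{-3/2}-\bigl(\ell/8-C-C\ell^2b-C\ell^3/\rho\bigr)\rho^{-5/2}.
\]
Fix a large $\ell$ and then a large $R_1$. For $\rho\ge R_1$ and small $b$, Young's inequality bounds this expression by $-\rho^{-5/2}+Cb^{5/2}$.

Let $e_n=(1+\ep n)^{1/2}$, so that $e_{n+\ell}-e_n\le Ce_n/n$. The mean change of $e_n\phi(Y_n)$ in a block is at most
\[
e_{n+\ell}\bigl(-\rho^{-5/2}+C\rho^{-1/2}/n+Cb^{5/2}\bigr)\le Ce_n\bigl(n^{-5/4}+b^{5/2}\bigr).
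\]
The sum of these bounds over $J\le n\le n_1$ is at most
\[
C\bigl[J^{-1/4}+(\ep^2n_1)^{1/4}+b^{5/2}n_1(1+\ep n_1)^{1/2}\bigr]\le C\bigl(J^{-1/4}+\Lambda^{5/4}\gamma^{1/4}\bigr).
\]
The initial value $e_J\phi(Y_J)$ is at most $CJ^{-1/2}$.

Stop at the first block time $n=J+j\ell\le n_1$ at which $|\theta_n|>2b$ or $\rho(Y_n)\le R_1(1+\ep n)$. In the second case $e_n\phi(Y_n)\ge R_1^{-1/2}$. By optional stopping, that case has probability at most $C(J^{-1/4}+\Lambda^{5/4}\gamma^{1/4})$. Choose $J$, independently of $\Lambda$, and then $\gamma$, so that this bound and (\ref{exit}) add up to at most $1/2$. If there is no stop, then $|H_n|>2\ep n$ also between block times, because $R_1$ is large compared with $\ell$. Take $c_1=\kappa^J/2$.
\end{proof}

A stage that survives this initial period is unlikely to end before the error has fallen to order $\ep$.

\begin{lemma}\label{l6}
Let $B$ be sufficiently large, $F\le\ep^2$ and $b=\min\{|\theta_0|,1\}\ge B^2\ep$. Let $\tau$ be the first multiple of $K$ at which the run has $|\theta_\tau|\le B\ep$. Then $\tau<\infty$ almost surely and, for all $\Lambda>0$,
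\[
\Pb\bigl(\text{flat at some }n\in[\Lambda b^{-2},\tau]\bigr)\le Ce^{-c\Lambda}+C/B,
\]
with $c,C$ independent of $B$ and $\Lambda$.
\end{lemma}

\begin{proof}
Put $r_n=\ln(1+\sqrt{W_n})$ and observe it at multiples of $K$. By Lemma \ref{l2}, its increments are $O(F)$ and $r_0\ge c|\theta_0|\ge cB^2\ep$. Before $\tau$ one has $V\ge cB^2F$, so (\ref{drift}) contracts $W$ in mean by a factor $1-cF$. By concavity, the drift of $r_n$ is at most $-cF\min\{|\theta_n|,1\}$.

We use a standard consequence of bounded increments \cite{Hajek}. As long as the drift is at most $-cFa$, with $0<a\le1$, the process
\begin{equation}
\exp\bigl(c'a\,r_n/F+c''a^2n\bigr) \label{expm}
\end{equation}
is a supermartingale for suitable constants $c',c''>0$. This follows by expanding the exponential to second order.

Suppose that the histogram is flat at $n\le\tau$, and let $n'=K\lfloor n/K\rfloor$. By (\ref{flat}),
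\begin{equation}
r_{n'}\ge r_0-C_3F(\ep n'+1). \label{high}
\end{equation}
Let $\tau'$ be the first multiple of $K$ with $r_{\tau'}\le r_0/2$. There are two cases.

First let $n'\le\tau'$. Before $\tau'$ one has $|\theta|\ge c|\theta_0|$, so (\ref{expm}) applies with $a=b$. If $n\ge\Lambda b^{-2}$, then (\ref{high}) and $\ep\le b/B^2$ show that its exponent has risen by at least $c\Lambda-C$. This has probability at most $Ce^{-c\Lambda}$.

Now let $n'>\tau'$. Up to $\tau$ the drift is at most $-cFB\ep$, so $\E\tau\le Cr_0/(FB\ep)$. Except with probability $C/B$, (\ref{high}) therefore implies $r_{n'}\ge3r_0/4$. By (\ref{expm}) with $a=B\ep$, a rise from $r_0/2$ to $3r_0/4$ by time $\tau$ has probability at most $\exp(-cB\ep r_0/F)\le e^{-cB^3}$.
\end{proof}

\begin{lemma}\label{l7}
Let $L\ge4$ and $\Lambda_0\ge1$. There are constants $c_2>0$, $B'\ge1$ and $J'$, depending also on $\Lambda_0$, with the following property. If $\ep$ is small, $\ep^2M\le\Lambda_0$ and $F_k\le\ep^2$, then, whatever the past at time $N_k$,
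\[
\Pb\bigl(|\Theta_{k'}|\le B'\ep\text{ for some }k'\in[k,k+J']\bigr)\ge c_2 .
\]
\end{lemma}

\begin{proof}
With the constants of Lemma \ref{l6}, choose $\Lambda_1\ge1$ so that $Ce^{-c\Lambda_1}\le c_1/4$, and put $\gamma=\gamma(\Lambda_1)$. Write $\beta=Ce^{-c\gamma^2J'}+C/B$. Choose an integer $J'$, and then $B$, so large that
\[
(J'+1)\beta\le1/4,\qquad C/B\le c_1/4,\qquad \Lambda_1B^{-4}\le\gamma .
\]
We shall take $B'\ge B^2$, so we may assume that $|\Theta_k|>B^2\ep$.

\emph{With probability at least $c_1/2$, one of the stages $k,\dots,k+J'-1$ is still in progress, and not flat, at its time $\tau$.}

If $|\Theta_k|\le\gamma$, apply Lemma \ref{l5} with $b=|\Theta_k|$ and $n_1=\lfloor\Lambda_1b^{-2}\rfloor$, and Lemma \ref{l6} with $\Lambda=\Lambda_1$. With probability at least $c_1/2$, stage $k$ is not flat at any time in $[1,\tau]$.

If $|\Theta_k|>\gamma$, call a stage short when it lasts fewer than $J'$ trials. The entries of $H_n$ are multiples of $1/L$. For small $\ep$, (\ref{flat}) therefore shows that a short stage ends with $H=0$ and leaves $\theta$ unchanged. By Lemma \ref{l6}, a run started from this $\theta$ is flat somewhere in $[J',\tau]$ with probability at most $\beta$. So the probability that this happens to the first stage that is not short, among the $J'$ stages considered, is at most $J'\beta$.

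If all $J'$ stages are short, their pooled centered histogram vanishes at a time in $[J',J'^2]$. Over $J'^2$ trials the law of the walk is within $O(F_k)$, in total variation, of that of a run with parameter $F_k$, because $P_\theta$ is Lipschitz. For that run $\tau>J'^2$ when $\ep$ is small. So this event has probability at most $\beta+O(\ep^2)$. The total probability of failure is at most $1/2$, which proves the claim.

\emph{Such a stage ends with an error of order $\ep$, with conditional probability at least $1/2$.}

Along the run that continues the stage, write $t=Fn$, $z(t)=\theta_n/\ep$ and $t_*=D(z(0))$. Flatness means $D(z(0)-z(t))\le t$, and the left side differs from $t_*$ by at most $L|z(t)|$. Apply (\ref{max}), restarted at $\tau$, to unit intervals of $t$ and sum over them. With conditional probability at least $1-CB^2/B_1$,
\[
L|z(t)|\le B_1+|t-t_*|/2\qquad\text{for all }t\ge F\tau .
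\]
Choose $B_1$ so that this probability is at least $1/2$. On this event, for $t\ge F\tau$, the histogram is not flat if $t<t_*-2B_1$ and is flat if $t\ge t_*+2B_1$. In particular $F\tau<t_*+2B_1$. Tests are $FM\le\Lambda_0$ apart in $t$, so the stage ends with $|t-t_*|\le2B_1+\Lambda_0$. At that time $|z|\le2B_1+\Lambda_0$. Take $B'=\max\{B^2,2B_1+\Lambda_0\}$ and $c_2=c_1/4$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{t2}]
It suffices to prove that
\begin{equation}
\E|I(\infty)-a|\ge c\delta\qquad\text{for all real }a. \label{goal}
\end{equation}
Indeed, the upper bound gives $\E|I(\infty)-a|\ge|I_{dy}-a|-C\delta$, and the two inequalities imply (\ref{plateau}). The case $a=I_{dy}$ gives the bound for $\hat g$.

By Theorem \ref{t3} there is $\Lambda_0\ge1$ such that, for $\ep^2M>\Lambda_0$, the distribution function of $\sqrt{N_{\rm eff}}\,(I(\infty)-I_{dy})/\sigma$ is uniformly within $1/10$ of the standard normal one. This implies (\ref{goal}) in that range. From now on let $\ep^2M\le\Lambda_0$. Then $\delta\le\ep\le\sqrt{\Lambda_0}\,\delta$, so $\ep$ may be assumed small.

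\emph{Freezing.} Choose a multiple $n_0$ of $M$ with $A\le\ep^2n_0\le A+\Lambda_0$, where $A$ is a large constant. Lemma \ref{l4} and Markov's inequality give a constant $f_0\in(0,c_0/8]$ with the following property. If $F_k\le f_0\ep^2$ and $|\Theta_k|\le c_0\ep$, then
\begin{equation}
\Pb\bigl(|\theta_\infty-\Theta_k|\le c_0\ep/16\mid\text{past at }N_k\bigr)\ge1/2. \label{freeze}
\end{equation}

\emph{Choice of a target.} Apply Lemma \ref{l7} at the first $k$ with $F_k\le f_0\ep^2$. With probability at least $c_2$, some stage starts at a point $\ep z_0$ with $|z_0|\le B'$ and has $f=F/\ep^2\in[2^{-J'-1}f_0,f_0]$. Condition on the past at the start of the first such stage.

Consider the three points $0$ and $\pm(c_0/2)\varphi/|\varphi|$. Each of the conditions
\begin{equation}
|z_*-z_0|\ge c_0/4,\qquad |I_{dy}+\ep\,\varphi\cdot z_*-a|\ge\ep|\varphi|c_0/4 \label{target}
\end{equation}
excludes at most one of them. Let $z_*$ be one that satisfies both.

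\emph{The stage ends near the target with probability at least $c$.} Along the run that continues the stage, write $s=\ep^2n$ and $z(s)=\theta_n/\ep$. By (\ref{flat}), the histogram is not flat when $|z(s)-z_0|>fs$, and it is flat when $|z(s)-z_0|\le fs/L$.

Put $s_1=\min\{\gamma(1),B'^{-2}\}$ and $n_1=\lfloor s_1\ep^{-2}\rfloor$. Apply Lemma \ref{l5} with $b=B'\ep$, and then (\ref{mom}). With probability at least $c_1/2$, one has $|z(s)-z_0|>2fs$ for $1\le n\le n_1$, and $|\theta_{n_1}|/\ep$ is bounded by a constant. Fix $s_2\ge1+\Lambda_0$ so large that $f(s_2-\Lambda_0)/L\ge B'+1$ for all admissible $f$. Given such a state at time $n_1$, consider the event
\begin{equation}
|z(s)-z_0|>fs\ \text{ on }[s_1,1],\qquad |z(s)-z_*|<c_0/16\ \text{ on }[1,s_2]. \label{tube}
\end{equation}

The conditional probability of (\ref{tube}) is bounded below, uniformly for small $\ep$. Otherwise it would tend to zero along a sequence with $\ep\to0$ on which $f$, $z_0$, $z_*$ and $\theta_{n_1}/\ep$ converge. In the limit, $|z(s_1)-z_0|\ge2fs_1$ and $|z_*-z_0|\ge2f$. The exterior of a ball in $\mathcal E$ is connected. So there is a continuous path $\omega$, starting from $z(s_1)$, with $|\omega(s)-z_0|\ge2fs$ on $[s_1,1]$ and $\omega=z_*$ on $[1,s_2]$. A thin tube around $\omega$ lies inside (\ref{tube}). The limit process of Lemma \ref{l3} is a nondegenerate Ornstein--Uhlenbeck process, which gives this tube positive probability. This is a contradiction.

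On the event (\ref{tube}) the stage does not end before $s=1$. It has ended by $s=s_2$, since the interval $[s_2-\Lambda_0,s_2]$ contains a test and the histogram is flat there. So it ends within $c_0\ep/16$ of $\ep z_*$.

\emph{Conclusion.} By (\ref{freeze}), $|\theta_\infty-\ep z_*|\le c_0\ep/8$ with total probability at least $c$. On this event (\ref{delta}) and (\ref{target}) give $|I(\infty)-a|\ge\ep|\varphi|c_0/8-O(\ep^2)$. This proves (\ref{goal}).
\end{proof}

\section{CONCLUSIONS}

The non-convergence observed in Ref.~\cite{BMP} has been proved for every flatness criterion and every test interval: with probability one, the WL density of states tends to a wrong limit. The result holds in any dimension and also for lattice models with local moves.

The sources of error have been separated quantitatively. Up to constant factors, the mean error of the integral is the bin-width error $|I_{dy}-I|$ plus $\min\{1-p,M^{-1/2}\}$. The test interval is thus as much an accuracy parameter as the flatness criterion. When $(1-p)^2M$ is large, the value of $p$ does not affect the plateau at leading order, and the plateau equals the error of the $1/t$ algorithm after $5.55M$ trials.

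The constants in Theorem \ref{t2}, and the value of $(1-p)^2M$ at which Theorem \ref{t3} becomes accurate, depend on the model. Their growth with the number of bins has not been estimated. For $L=2$ and $L=3$, Theorems \ref{t1} and \ref{t3} and the upper bounds apply, but the order of the plateau for bounded $(1-p)^2M$ is not determined here.

\begin{thebibliography}{99}
\bibitem{WL} F. Wang and D. P. Landau, Phys. Rev. Lett. \textbf{86}, 2050 (2001).
\bibitem{Li} Y. W. Li, T. W\"ust, D. P. Landau, and H. Q. Lin, Comput. Phys. Commun. \textbf{177}, 524 (2007).
\bibitem{YdP} Q. Yan and J. J. de Pablo, Phys. Rev. Lett. \textbf{90}, 035701 (2003).
\bibitem{BP1} R. E. Belardinelli and V. D. Pereyra, Phys. Rev. E \textbf{75}, 046701 (2007).
\bibitem{BP2} R. E. Belardinelli and V. D. Pereyra, J. Chem. Phys. \textbf{127}, 184105 (2007).
\bibitem{BMP} R. E. Belardinelli, S. Manzi, and V. D. Pereyra, Phys. Rev. E \textbf{78}, 067701 (2008); arXiv:0806.0268.
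\bibitem{ZB} C. Zhou and R. N. Bhatt, Phys. Rev. E \textbf{72}, 025701(R) (2005).
\bibitem{ML} A. N. Morozov and S. H. Lin, Phys. Rev. E \textbf{76}, 026701 (2007).
\bibitem{BPDL} R. E. Belardinelli, V. D. Pereyra, R. Dickman, and B. J. Louren\c{c}o, arXiv:1404.0725 (2014).
\bibitem{Zhang} C. Zhang, J. A. Drake, J. Ma, and B. M. Pettitt, J. Chem. Phys. \textbf{147}, 174105 (2017).
\bibitem{BFS} L. Yu. Barash, M. A. Fadeeva, and L. N. Shchur, arXiv:1706.06097 (2017).
\bibitem{SMJ} S. Schneider, M. Mueller, and W. Janke, arXiv:1702.00752 (2017).
\bibitem{LLC} F. Liang, C. Liu, and R. J. Carroll, J. Am. Stat. Assoc. \textbf{102}, 305 (2007).
\bibitem{Fort} G. Fort, B. Jourdain, E. Kuhn, T. Leli\`evre, and G. Stoltz, Math. Comp. \textbf{84}, 2297 (2015); arXiv:1207.6880.
\bibitem{AL} Y. F. Atchad\'e and J. S. Liu, Statist. Sinica \textbf{20}, 209 (2010).
\bibitem{JR} P. E. Jacob and R. J. Ryder, Ann. Appl. Probab. \textbf{24}, 34 (2014).
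\bibitem{BMPr} A. Benveniste, M. M\'etivier, and P. Priouret, \emph{Adaptive Algorithms and Stochastic Approximations} (Springer, Berlin, 1990).
\bibitem{HH} P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and Its Application} (Academic Press, New York, 1980).
\bibitem{RS} H. Robbins and D. Siegmund, in \emph{Optimizing Methods in Statistics}, edited by J. S. Rustagi (Academic Press, New York, 1971), p. 233.
\bibitem{Lamperti} J. Lamperti, J. Math. Anal. Appl. \textbf{1}, 314 (1960).
\bibitem{Hajek} B. Hajek, Adv. Appl. Probab. \textbf{14}, 502 (1982).
\end{thebibliography}

\end{document}
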